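\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ob}{\overline\Omega}

\title[The fundamental gap on products of spheres]{Modulus of Concavity and the Sharp Fundamental Gap on Products of Spheres and Real Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
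The fundamental gap conjecture asserts that the first two Dirichlet eigenvalues of a convex domain of diameter $D$ differ by at least $3\pi^2/D^2$. It is known in $\mathbb R^n$ and $\mathbb S^n$, where the proofs rest on log-concavity of the first eigenfunction. This property fails on symmetric spaces of non-constant curvature. We prove the conjecture, with arbitrary convex potentials, for all convex domains in $\mathbb{RP}^n\times\mathbb{RP}^n$ when $n$ is large. We also prove it in $\mathbb S^n\times\mathbb S^n$ for all convex domains whose projections have diameter at most $\pi-\varepsilon$, when $n\ge n_0(\varepsilon)$. In every dimension, including $\mathbb S^2\times\mathbb S^2$, the estimate holds for these domains up to an additive constant. The main step shows that the Andrews--Clutterbuck modulus of concavity survives up to an exponentially integrable defect, with bounds independent of the shape of the domain and of the potential.
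\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in a Riemannian manifold $M$ and let $V$ be a bounded function on $\Omega$. We write $\lambda_1<\lambda_2\le\cdots$ for the Dirichlet eigenvalues of $-\Delta+V$, and
\[
\Gamma(\Omega,V)=\lambda_2-\lambda_1
\]
for the \emph{fundamental gap}. We call $\Omega$ \emph{convex} if any two of its points are joined by a unique minimizing geodesic of $M$, and this geodesic lies in $\Omega$. For convex domains of diameter $D$ in Euclidean space and convex $V$, Andrews and Clutterbuck \cite{AC} proved the sharp inequality
\begin{equation}\label{AC}
\Gamma(\Omega,V)\ge\frac{3\pi^2}{D^2}.
\end{equation}
For $V=0$ it was extended to the round sphere in \cite{SWW,HWZ,DSW}; see also \cite{CWY,LST}. A single plane of negative curvature rules out any bound of this kind \cite{BCNSWW,KN}.

Much less is known when the curvature is nonnegative and not constant. Khan, Tuerkoen and Wei \cite{KTW}, building on \cite{KNTW}, obtained \eqref{AC} with an additive error on nearly round surfaces. They singled out $\mathbb S^2\times\mathbb S^2$ and $\mathbb{CP}^n$ as spaces where the problem was open. Xia \cite{Xia1} and Cho \cite{Cho} have since proved gap estimates in $\mathbb{CP}^n$ under a fixed positive lower bound on the curvature of the boundary.

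These curved estimates all pass through log-concavity of the first eigenfunction, and that route is now known to be closed. Hsu \cite{Hsu} disproved log-concavity in $\mathbb{CP}^n$. Xia \cite{Xia2} showed that in dimension at least three it fails, on arbitrarily small convex domains, whenever the curvature is not constant. We show that the sharp gap estimate can hold nevertheless.

\begin{thm}\label{main}
For every integer $\ell\ge1$ and every $\varepsilon>0$ there are $n_0$ and $c>0$ with the following property. Let $n\ge n_0$, and let $\Omega\subset(\mathbb S^n)^\ell$ be a convex domain of diameter $D$ whose projection to each factor has diameter at most $\pi-\varepsilon$. Then for every bounded convex potential $V$,
\begin{equation}\label{gap}
\Gamma(\Omega,V)\ge\frac{3\pi^2}{D^2}+c\min\Big\{\frac nD,\,n^2\Big\}.
\end{equation}
\end{thm}

There is no assumption on the inradius or on the curvature of the boundary, and the diameter need not be small. For projective factors the condition on the projections is automatic. This settles the conjecture on an infinite family of compact symmetric spaces of each rank.

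\begin{cor}\label{RP}
For every $\ell$ there are $n_0$ and $c>0$ such that, for $n\ge n_0$, inequality \eqref{gap} holds for every convex domain in $(\mathbb{RP}^n)^\ell$ and every bounded convex potential.
\end{cor}

In low dimensions we obtain an estimate of the same form as that of \cite{KTW}.

\begin{thm}\label{low}
There is $C=C(\ell,\varepsilon)$ such that for all $n\ge2$, and all $\Omega$ and $V$ as in Theorem \ref{main}, we have $\Gamma(\Omega,V)\ge 3\pi^2/D^2-C$.
\end{thm}

The constant $3\pi^2$ cannot be increased on any manifold \cite[Appendix A]{KTW}.

\subsection{Log-concavity and the maximum principle}

Let $u$ be the normalized first eigenfunction, $v=-\log u$ and $d\mu=u^2\,d\mathrm{vol}$. For $x\ne y$, let $2r=d(x,y)$ and let $\gamma:[-r,r]\to\Omega$ be the geodesic from $x$ to $y$. Let $2r_a$ be the distance in the $a$-th factor. We study
\begin{equation}\label{defQ}
Q(x,y)=\langle\nabla v(y),\gamma'(r)\rangle-\langle\nabla v(x),\gamma'(-r)\rangle+(n-1)\sum_a\frac{r_a}{r}\tan r_a .
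\end{equation}
The last term corresponds to the index-form term $-\mathcal C$ of \cite{KTW}. In Euclidean space that term is absent, and \cite{AC} proves $Q\ge\frac{2\pi}D\tan\frac{\pi r}D$.

We replace this by an inequality of the form
\[
Q(x,y)\ge\Psi(r)-G(x)-G(y),\qquad \int e^{G/(CD)}\,d\mu\le e^{\log^4(en)},
\]
where $\Psi$ comes from a one-dimensional model (Theorem \ref{moc}). Exponential integrability is consistent with Xia's examples, in which the Hessian of $\log u$ diverges logarithmically at an edge.

The obstacle, identified in \cite[Lemma 3.3]{KTW}, is that the equation for $Q$ contains a trace of $\nabla^2u/u$ weighted by curvature. This term has no sign. It does have a good sign after integration against $\mu$, up to the Dirichlet energy of the weight (Lemma \ref{ibp}). A minimax argument turns this integral inequality into a matrix-valued function on $\Omega$, which we add to the two-point function. The remaining error is of size $\log^4n$, while the curvature supplies a gain of size $n^2$.

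Adding a non-radial term to absorb curvature terms is the idea of \cite{KTW}. Trading a pointwise inequality for an averaged one by means of a corrector is familiar from homogenization. Our two-point operators are the generators of the parallel and mirror couplings; the latter was applied to the gap in \cite{GLL,CWY}.

\subsection{Overview of the paper}

Section \ref{prelim} sets up the two-point operators. Section \ref{mocsec} derives the modulus of concavity from Proposition \ref{key}, whose proof is postponed. Section \ref{models} introduces two one-dimensional models. Section \ref{gapsec} shows that the second eigenfunction cannot concentrate where $G$ is large, and proves the main results. Sections \ref{corrsec} and \ref{compsec} construct the corrector and prove Proposition \ref{key}.

\begin{rem}
We do not prove the full conjecture on products of spheres. Our constants degenerate as $\varepsilon\to0$, and for small $n$ the error can exceed the gain. The argument also does not cover $\mathbb{CP}^n$, because Lemma \ref{ibp} uses that the curvature operator is bounded independently of the dimension.
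\end{rem}

\section{Ground states and two-point operators}\label{prelim}

\subsection{Notation}

Throughout, $n\ge2$, and $c,C,C_0,C_1,\dots$ are positive constants depending only on $\ell$ and $\varepsilon$. Constants written $C_u$ may depend on all the data and never enter the final estimates.

We may assume that $\partial\Omega$ is smooth with positive second fundamental form, and that $V$ is smooth on $\Ob$. Indeed, the closure of each projection of $\Omega$ is convex and has no antipodal points, so it lies in an open hemisphere. Hence $\Ob$ carries a smooth strictly convex function $\phi$. The distance to $\partial\Omega$ is concave \cite{CG}, and strictly convex functions can be uniformly approximated by smooth ones \cite{GW}. Apply this to $\delta\phi-\operatorname{dist}(\cdot,\partial\Omega)$ and to $\delta\phi+V$, and let $\delta\to0$. Suitable sublevel sets of the first approximation exhaust $\Omega$, and the eigenvalues converge by the min-max principle.

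By a further limit we may take $\operatorname{diam}\Omega<D\le\pi\sqrt\ell$. We put
\[
k=\frac\pi D,\qquad \Lambda=\log^4(en),\qquad \omega=c_0nk,
\]
where $c_0$ is the small absolute constant of Lemma \ref{ibp}. For a function $F$ on $\Omega$ we write $F^\oplus(x,y)=F(x)+F(y)$.

\subsection{Ground states}

A \emph{ground state} is a function $u\in C^\infty(\Ob)$, positive in $\Omega$ and zero on $\partial\Omega$, such that $\int u^2=1$ and
\[
\Delta u=(V+W)u\quad\text{for some }W\in C^\infty(\Ob).
\]
The first eigenfunction is the case $W=-\lambda_1$. We define $v$, $\mu$ and $Q$ as above for any ground state. By Hopf's lemma $\nabla u\neq0$ on $\partial\Omega$, and therefore $\nabla^2v\ge-C_u$ by \cite[Lemma 3.4]{SWW}.

The operator
\[
L=\Delta-2\langle\nabla v,\nabla\,\cdot\,\rangle=u^{-1}(\Delta-V-W)u
\]
is self-adjoint on $L^2(\mu)$, with form domain $H^1(\mu)=u^{-1}H^1_0(\Omega)$. Boundary regularity for the Dirichlet problem gives two facts. The Markov semigroup $P_t=e^{tL}$ has a positive kernel which is smooth on $\Ob\times\Ob$. If $u\phi$ is Lipschitz and $\sigma>0$, then $(\sigma-L)^{-1}\phi\in C^2(\Omega)\cap C^1(\Ob)$.

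A \emph{density} is a function $h\ge0$ with $\int h\,d\mu=1$. We set $\Ent h=\int h\log h\,d\mu$. We set $I(h)=4\int|\nabla\sqrt h|^2d\mu$ if $\sqrt h\in H^1(\mu)$, and $I(h)=\infty$ otherwise.

For a function $A$ with values in positive definite matrices, let $\cG(A)=\sum_i(\partial_iA)A^{-1}(\partial_iA)$, summed over an orthonormal frame. We need a matrix form of the Bakry--\'Emery gradient estimate \cite{BE}.

\begin{lem}\label{BE}
If $A$ is smooth and positive definite on $\Ob$, then $\cG(P_tA)\le e^{C_ut}P_t\cG(A)$. Moreover $I(P_th)\le e^{C_ut}I(h)$ for every density $h$.
\end{lem}

\begin{proof}
Fix a vector $\zeta$ and let $q_t=\langle\cG(P_tA)\zeta,\zeta\rangle$. This is a convex function of $(P_tA,dP_tA)$, and
\[
(\partial_t-L)\,dP_tA=-(\Ric+2\nabla^2v)\,dP_tA .
\]
Hence $(\partial_t-L)q\le C_uq$. Since $uq_t$ vanishes on $\partial\Omega$ for $t>0$, the maximum principle gives $q_t\le e^{C_u(t-t_0)}P_{t-t_0}q_{t_0}$. As $t_0\to0$ we have $P_{t_0}A\to A$ in $H^1(\mu)$, so $q_{t_0}\to q_0$ in $L^1(\mu)$. The last claim follows from the scalar case, by approximating $\sqrt h$ in $H^1(\mu)$ and using the lower semicontinuity of $I$.
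\end{proof}

\subsection{Two-point operators}

For $x\ne y$, let $E_1=\gamma',E_2,\dots$ be a parallel orthonormal frame along $\gamma$. Define
\[
\cL_0=\sum_i\nabla^2_{E_i\oplus E_i,\,E_i\oplus E_i}-2\,\nabla_{\nabla v(x)\oplus\nabla v(y)} .
\]
Define $\cL_1$ in the same way, with $E_1\oplus E_1$ replaced by $E_1\oplus(-E_1)$. Both operators are degenerate elliptic, and both act as $L$ on functions of one variable. The first and second variation formulas give
\begin{equation}\label{radial}
\cL_j\varphi(r)=j\varphi''(r)-Q\varphi'(r),\qquad j=0,1 .
\end{equation}

\begin{lem}\label{mp}
Let $Z$ be continuous and bounded above on $\Omega\times\Omega$, and $C^2$ off the diagonal. Suppose that $\sup Z$ exceeds the supremum of $Z$ on the diagonal. Then there is a sequence of off-diagonal points along which $Z\to\sup Z$ and $\limsup\cL_jZ\le0$ for both $j=0$ and $j=1$.
\end{lem}

\begin{proof}
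Maximize $Z-\delta v^\oplus$ and let $\delta\to0$. The function $v$ tends to $+\infty$ at $\partial\Omega$, and $Lv=-V-W-|\nabla v|^2$ is bounded above. (The same penalty is used in \cite{Cho}.)
\end{proof}

\section{Modulus of concavity up to a defect}\label{mocsec}

The following proposition contains all the geometry of the problem. It is proved in Section \ref{compsec}.

\begin{prop}\label{key}
Let $u$ be a ground state and let $m\ge C$. There are a smooth function $\cA$ and a continuous function $\cA'$ off the diagonal, and a function $E\ge0$ on $\Omega$ with $uE$ Lipschitz, such that
\begin{gather}
0\le\cA\le C_ur,\qquad -C\Lambda\le\cA'\le C\cA/r+C\Lambda,\label{Aprime}\\
\int Eh\,d\mu\le C\big(I(h)+m\Lambda\big)\quad\text{for every density }h.\label{Ebound}
\end{gather}
Moreover, with $F=CDE+|\nabla W|$, for $j=0,1$ and every $\varrho\ge0$,
\begin{equation}\label{keyineq}
\begin{split}
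\cL_j(Q-\cA)\le{}& Q\cA'-\omega^2r-\frac{cm\cA^2}{r}-\varrho\cA\\
&+Cm^{-1/3}\big(\varrho^{4/3}r+jr^{-5/3}\big)+CD\Lambda+F^\oplus .
\end{split}
\end{equation}
\end{prop}

\begin{defn}
A \emph{model} is a number $m$ with $\max\{C_1\Lambda^2,k^2/4\}\le m\le\max\{\omega,k^2\}$, together with a function $\Psi\in C^2[0,D/2)$ such that $\Psi(0)=0$ and
\begin{equation}\label{model}
4m\le\Psi'\le12m+\Psi^2,\qquad \Psi\le3r\Psi',\qquad \Psi''\ge\Psi\Psi'-\omega^2r .
\end{equation}
\end{defn}

Here $C_1$ is a large constant, chosen in the proofs of Theorem \ref{moc} and Lemma \ref{wells}. The other constants in those proofs do not depend on it.

\begin{thm}\label{moc}
Let $u$ be a ground state and $(m,\Psi)$ a model. There are a number $\eta\le\min\{CD/\sqrt m,\,1/4\}$ and a function $0\le G\in C^1(\Ob)$ such that
\begin{equation}\label{mocineq}
Q\ge(1-\eta)\Psi(r)-G^\oplus,\qquad \int G\,d\mu\le CD\Lambda+\frac1m\int|\nabla W|\,d\mu .
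\end{equation}
If $W$ is constant, then every bounded density $h$ satisfies
\begin{equation}\label{entropy}
\int Gh\,d\mu\le CD(\Lambda+\Ent h).
\end{equation}
\end{thm}

Choosing $h$ proportional to $e^{G/(CD)}$ in \eqref{entropy} gives the bound $\int e^{G/(CD)}d\mu\le e^\Lambda$ quoted in the introduction.

\begin{proof}
For large constants $K$ and $K'$, put $r_0=D/m$, $\eta=KD/\sqrt m$ and
\[
\psi(r)=(1-\eta)\Psi(r)-Km^{-1/3}(r+r_0)^{1/3}-K'D\Lambda .
\]
Since $m^{-1/2}\le D$, the second term is at most $CKD$ in absolute value, and its derivative lies in $[-Km^{2/3},0]$. For $C_1$ large in terms of $K$, we therefore have $\eta\le1/4$ and
\begin{equation}\label{slope}
m\le\tfrac12\Psi'\le\psi'+\cA'\le(1-\eta)\Psi'+C\cA/r+C\Lambda .
\end{equation}
Let $G_0=(m-L)^{-1}F\ge0$ and
\[
\Xi=Q-\cA-\psi(r)+G_0^\oplus .
\]
This function is bounded below, because $\nabla^2v\ge-C_u$. It extends continuously to the diagonal and is nonnegative there. We claim that wherever $\Xi<0$, we have $\cL_j\Xi\le m\Xi$ for at least one $j$. Lemma \ref{mp}, applied to $-\Xi$, then gives $\Xi\ge0$.

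Consider a point where $\Xi<0$. We have $Q=\psi+\cA-(G_0^\oplus-\Xi)$. By \eqref{slope} and $\Psi\le3r\Psi'$,
\begin{align*}
Q(\psi'+\cA')+mG_0^\oplus&\le m\Xi+(\psi+\cA)(\psi'+\cA')\\
&\le m\Xi+(1-\eta)^2\Psi\Psi'+C\Psi'\cA+\frac{C\cA^2}r+\Big(C-\frac{K'}2\Big)D\Lambda\Psi' .
\end{align*}
Here and in the next display, $C$ is independent of $K$ and $K'$. Apply \eqref{keyineq} with $\varrho=C\Psi'$, and use \eqref{radial} and $LG_0=mG_0-F$. The terms containing $\cA$ are absorbed. Since $(\Psi'/m)^{1/3}\le4+\Psi/\sqrt m$, we obtain
\begin{align*}
\cL_j\Xi\le{}& m\Xi+\Big((1-\eta)^2+\frac{CD}{\sqrt m}\Big)\Psi\Psi'-\omega^2r\\
&+j\big(Cm^{-1/3}r^{-5/3}-\psi''\big)+\Big(C-\frac{K'}2\Big)D\Lambda\Psi' .
\end{align*}

\emph{Case 1: $r\ge r_0$.} Take $j=1$. By \eqref{model},
\[
\psi''\ge(1-\eta)\Psi\Psi'-\omega^2r+\tfrac K{15}m^{-1/3}r^{-5/3}.
\]
The claim follows once $K$ and $K'$ are large.

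\emph{Case 2: $r<r_0$.} Take $j=0$. From $\Psi'\le12m+\Psi^2$ we get $\Psi\le\sqrt{12m}\tan(\sqrt{12m}\,r)\le24D$. So the term containing $\Psi\Psi'$ is at most $48D\Psi'$, and the claim follows for $K'$ large.

Thus \eqref{mocineq} holds with $G=G_0+CD\Lambda$. The bound on $\int G\,d\mu$ comes from \eqref{Ebound} with $h=1$.

By approximation, it suffices to prove \eqref{entropy} for smooth positive $h$. The density $\bar h=m(m-L)^{-1}h$ satisfies
\[
I(\bar h)=m\int(h-\bar h)\log\bar h\,d\mu\le m\Ent h .
\]
Since $\int G_0h\,d\mu=m^{-1}\int F\bar h\,d\mu$, inequality \eqref{entropy} follows from \eqref{Ebound}.
\end{proof}

\section{The one-dimensional models}\label{models}

\emph{The oscillator model} is $m=\omega/4$, $\Psi=\omega r$. It clearly satisfies \eqref{model}. For any $m>0$, the function
\[
\varphi_*(r)=r+m^{-1/2}\big(1-e^{-\sqrt m\,r}\big)
\]
satisfies $1\le\varphi_*'\le2$ and
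\begin{equation}\label{phistar}
\varphi_*''-2mr\varphi_*'+\tfrac m2\varphi_*\le-\sqrt m\big(e^{-\sqrt m\,r}+\sqrt m\,r\big)\le-\sqrt m .
\end{equation}

\emph{The interval model} is
\[
m=\frac{k^2}4,\qquad \Psi=2k\tan kr+\beta k\sin2kr,\qquad 0\le\beta\le\min\Big\{\frac12,\frac{\omega^2}{18k^4}\Big\}.
\]
We have $k^2\sec^2kr\le\Psi'\le k^2(3+2\tan^2kr)$, which gives the first two conditions in \eqref{model}. The third follows from
\[
\Psi''-\Psi\Psi'=-k^3\big(8\beta\sin2kr+\beta^2\sin4kr\big)\ge-18\beta k^4r .
\]

\begin{lem}\label{test}
In the interval model, let $S=\sin kr$.
\begin{enumerate}
\item If $k\varphi=S-\frac\beta{10}S^2+\frac\beta4S^3$, then $\varphi''-\Psi\varphi'+(3+\frac\beta{20})k^2\varphi\le-\frac{\beta k}{20}$.
\item If $\beta=0$, $0\le b\le\frac1{10}$ and $k\varphi=S-bS^2$, then $\varphi''-\Psi\varphi'+(3-10b)k^2\varphi\le-2bk$.
\end{enumerate}
In both cases $0\le\varphi'\le2\cos kr$, and $\eta\Psi\varphi'\le CD$ for $\eta$ as in Theorem \ref{moc}.
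\end{lem}

\begin{proof}
In the variable $S$,
\[
k^{-2}(\partial_r^2-\Psi\partial_r)+3=\mathcal O-2\beta S(1-S^2)\partial_S,\qquad \mathcal O=(1-S^2)\partial_S^2-3S\partial_S+3 .
\]
Here $\mathcal OS=0$, $\mathcal OS^2=2-5S^2$ and $\mathcal OS^3=6S-12S^3$. This gives (2). In case (1), the displayed operator applied to $k\varphi$ is at most
\[
-\beta\big(\tfrac15+\tfrac12S-\tfrac12S^2+S^3\big)+\tfrac{\beta^2}{10}\le-\tfrac{3\beta}{20},
\]
and $k\varphi\le9/8$. Finally, $\Psi\cos kr\le3k$ and $\eta\le CD/k$.
\end{proof}

\section{Fundamental gap comparison}\label{gapsec}

In this section $u$ is the first eigenfunction and $(m,\Psi)$ is a model. Then $mD^2\le Cn$, and $\Gamma=\Gamma(\Omega,V)$ is the first nonzero eigenvalue of $-L$. Norms are taken with respect to $\mu$.

\subsection{Excluding a remote well}

Theorem \ref{moc} says little on sets of very small measure, so we must show that such sets carry no state of low energy. If one did, a small change of potential would spread the ground state over two wells, which the theorem forbids. We find this potential variationally, in the spirit of Rothaus \cite{Rot}.

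\begin{lem}\label{wells}
If $0\le h\in H^1(\mu)$ and $\|\nabla h\|_2^2\le32m\|h\|_2^2$, then $\|h\|_2\le e^{Cn^{1/4}}\|h\|_1$.
\end{lem}

\begin{proof}
Suppose that $\|h\|_2=1$ and $\|h\|_1\le e^{-2N}/4$, where $N\ge1$. We show that $N\le Cn^{1/4}$.

\emph{Step 1: a ground state with two wells.} Fix a smooth $\chi:\mathbb R\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $f_g=\chi(N^{-1}\log|g|)$, and minimize
\[
\|\nabla g\|_2^2-256m\Var_{g^2\mu}(f_g)\qquad\text{over }\|g\|_2=1 .
\]
A minimizer $g\ge0$ exists, because $H^1(\mu)$ embeds compactly in $L^2(\mu)$.

The competitor $g_0=\sqrt{(1+h^2)/2}$ has $\|\nabla g_0\|_2^2\le16m$. Under $g_0^2\mu$, the function $f_{g_0}$ takes each of the values $0$ and $1$ with probability at least $1/4$, so its variance is at least $1/8$. The minimum is therefore at most $-16m$. Writing $f=f_g$ and $\tilde\mu=g^2\mu$, we get
\[
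\Var_{\tilde\mu}(f)\ge\tfrac1{16},\qquad\|\nabla g\|_2^2\le64m .
\]

The Euler--Lagrange equation is $Lg=W_1g$, where
\[
W_1=\mathrm{const}-256m\Big(\phi+\frac{\phi'}{2N}\Big)\Big(\frac{\log g}N\Big),\qquad \phi=\Big(\chi-\int f\,d\tilde\mu\Big)^2 .
\]
So $W_1$ is a bounded smooth function of $g$, constant near $g=0$. By elliptic regularity and Hopf's lemma, $g$ is smooth and positive on $\Ob$. Hence $ug$ is a ground state with $W=W_1-\lambda_1$, and
\[
\int|\nabla W|\,d\tilde\mu\le\frac{Cm^{3/2}}N,\qquad\int|\nabla f|^2d\tilde\mu\le\frac{Cm}{N^2}.
\]

\emph{Step 2: the two wells mix.} For the rest of this proof, $L$, $\cL_1$, $Q$ and $G$ refer to the ground state $ug$. Theorem \ref{moc} gives
\[
Q\ge2mr-G^\oplus,\qquad \int G\,d\tilde\mu\le CD\Lambda+C\sqrt m/N .
\]
Let $\sigma=\sqrt m/(100D)$, $f_\sigma=\sigma(\sigma-L)^{-1}f$ and $U=2(\sigma-L)^{-1}G$. Since $0\le f\le1$, equations \eqref{radial} and \eqref{phistar} show that
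\[
Z=f_\sigma(y)-f_\sigma(x)-\frac\sigma{\sqrt m}\big(\varphi_*(r)+U^\oplus\big)
\]
satisfies $\cL_1Z\ge\sigma Z$. Hence $Z\le0$ by Lemma \ref{mp}. Integrating,
\[
\iint|f_\sigma(y)-f_\sigma(x)|\,d\tilde\mu\,d\tilde\mu\le\frac1{100}+\frac4{\sqrt m}\int G\,d\tilde\mu .
\]
The spectral theorem gives $\int(f-f_\sigma)^2d\tilde\mu\le\sigma^{-1}\int|\nabla f|^2d\tilde\mu\le C\sqrt n/N^2$. Therefore
\[
\frac18\le2\Var_{\tilde\mu}(f)\le\iint|f(y)-f(x)|\,d\tilde\mu\,d\tilde\mu\le\frac1{100}+\frac{C\Lambda}{\sqrt m}+\frac{Cn^{1/4}}N .
\]
For $C_1$ large, this forces $N\le Cn^{1/4}$.
\end{proof}

\subsection{The comparison}

\begin{prop}\label{comparison}
There is $C_2$ with the following property. Let $0<\Gamma_0\le16m$ and $\alpha=C_2Dn^{1/4}$. Suppose that $\varphi\in C^2[0,D/2)$ satisfies $\varphi(0)=0$, $0\le\varphi'\le2$ and
\[
\varphi''-(1-\eta)\Psi\varphi'+\Gamma_0\varphi\le-\alpha .
\]
Then $\Gamma>\Gamma_0$.
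\end{prop}

\begin{proof}
Let $\tau=1/\Gamma_0$. We first find $0\le\phi\in C^\infty(\Ob)$ with
\[
eP_\tau\phi-\phi+2G<\alpha/4\quad\text{on }\Ob .
\]
Suppose there is none. By the Hahn--Banach theorem in $C(\Ob)$, there is a probability measure $\nu$ such that $\int(eP_\tau\phi-\phi+2G)\,d\nu\ge\alpha/4$ for all such $\phi$. Scaling $\phi$ shows that $\nu\le eP_\tau^*\nu$. So $\nu=h\mu$ for a bounded density $h$ with $h\le eP_\tau h$. Taking $\phi=0$ gives $\int Gh\,d\mu\ge\alpha/8$.

By the spectral theorem,
\[
\|\nabla P_\tau h\|_2^2\le\frac{\|h\|_2^2}{2e\tau}\le32m\|P_\tau h\|_2^2 .
\]
Lemma \ref{wells} gives $\|h\|_2\le e\|P_\tau h\|_2\le e^{Cn^{1/4}}$. Hence $\Ent h\le\log\|h\|_2^2\le Cn^{1/4}$. For $C_2$ large, this contradicts \eqref{entropy}.

Now set
\[
U=\int_0^\tau e^{\Gamma_0t}P_t\phi\,dt+\frac\alpha{8\Gamma_0},\qquad \Phi=\varphi(r)+U^\oplus .
\]
Then $(L+\Gamma_0)U+2G\le3\alpha/8$. By \eqref{radial} and \eqref{mocineq}, we get $\cL_1\Phi+\Gamma_0\Phi\le-\alpha/4$.

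Suppose that $\Gamma\le\Gamma_0$. Let $f$ be the quotient of a second eigenfunction by $u$. It is bounded and non-constant, and $Lf=-\Gamma f$. Since $\Phi$ is bounded above and bounded away from zero, the number $K=\sup\,(f(y)-f(x))/\Phi$ is positive and finite. The function $Z=f(y)-f(x)-K\Phi$ has supremum $0$, and its supremum on the diagonal is negative. But
\[
\cL_1Z\ge-\Gamma K\Phi+K\Gamma_0\Phi+K\alpha/4\ge K\alpha/4,
\]
which contradicts Lemma \ref{mp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be large.

\emph{Case 1: $\omega\ge48k^2$.} Use the oscillator model. It is a model because $m\ge cn\ge C_1\Lambda^2$. We have $(1-\eta)\Psi\ge2mr$ and $\sqrt m\ge C_2Dn^{1/4}$. By \eqref{phistar}, Proposition \ref{comparison} applies to $\varphi_*$ with $\Gamma_0=m/2$. Therefore
\[
\Gamma>\frac\omega8\ge3k^2+\frac\omega{16}.
\]

\emph{Case 2: $\omega<48k^2$.} Then $k\ge cn$. Use the interval model with the largest permitted $\beta$, so that $\beta k^2\ge cn^2$. For large $n$,
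\[
\frac{\beta k}{20}-CD\ge(cn^2-C)D\ge C_2Dn^{1/4}.
\]
Lemma \ref{test}(1) and Proposition \ref{comparison} give $\Gamma>(3+\beta/20)k^2\ge3k^2+cn^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
By Theorem \ref{main} we may assume $n<n_0$, so $n$ and $\Lambda$ are bounded by constants. If $k\le C$, there is nothing to prove. Otherwise use the interval model with $\beta=0$, and Lemma \ref{test}(2) with $b=C_3D^2$. For $C_3$ large, Proposition \ref{comparison} gives $\Gamma>3k^2-10\pi^2C_3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{RP}]
A convex domain contracts along geodesics, so it lifts isometrically to $(\mathbb S^n)^\ell$. A minimizing geodesic of $(\mathbb{RP}^n)^\ell$ has length at most $\pi/2$ in each factor. Its lift is therefore the unique minimizing geodesic between its endpoints. So the lifted domain is convex and has the same diameter, and Theorem \ref{main} applies with $\varepsilon=\pi/2$.
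\end{proof}

\section{Construction of the corrector}\label{corrsec}

Fix a ground state $u$ and a factor $a$, viewed as the unit sphere in $\mathbb R^{n+1}$. Let $\nabla_a$ and $\Delta_a$ be the gradient and Laplacian in that factor. Let $\mathbb V=\mathfrak{so}(n+1)\oplus\mathbb R$, with $|(Z,s)|^2=\frac12\tr Z^TZ+s^2$, and let $e_0=(0,1)$. We identify quadratic forms on $\mathbb V$ with symmetric matrices and write $A[\zeta]=\langle A\zeta,\zeta\rangle$.

At a point $x\in\Omega$, a vector $\zeta=(Z,s)$ determines the tangent vector $\xi=Zx_a$. With $p=\nabla_av$, define three quadratic forms:
\begin{align*}
\cT[\zeta]&=\frac2u\big(|\xi|^2\Delta_au-\nabla^2u(\xi,\xi)\big)-2(n-1)s\langle p,\xi\rangle-\frac{(n-1)^2}2\big(|\xi|^2+s^2\big),\\
\mathcal P[\zeta]&=|\xi|^2|p|^2-\langle\xi,p\rangle^2,\qquad \mathcal N[\zeta]=|\xi|^2 .
\end{align*}

\subsection{An integral inequality}

\begin{lem}\label{ibp}
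There are absolute constants $c_0>0$ and $C_0\ge1$ such that every smooth $\zeta:\Ob\to\mathbb V$ satisfies
\[
\int(\cT+\mathcal P+\omega^2\mathcal N)[\zeta]\,d\mu\le C_0\int\big(|d\zeta|^2+|\zeta|^2\big)\,d\mu .
\]
\end{lem}

\begin{proof}
All derivatives in this proof are taken in the $a$-th factor. Note that $|\nabla\xi|\le|d\zeta|+2|\zeta|$. Let $d\xi(X,Y)=\langle\nabla_X\xi,Y\rangle-\langle\nabla_Y\xi,X\rangle$ and $Y_0=\nabla_\xi\xi-\xi\dv\xi$. Integration by parts gives
\[
\int u\big(|\xi|^2\Delta_au-\nabla^2u(\xi,\xi)\big)=\int\big(-\mathcal P[\zeta]+2\,d\xi(p,\xi)+\langle Y_0,p\rangle\big)\,d\mu .
\]
Any smooth field $Y$ tangent to the factor satisfies $2\int\langle Y,p\rangle\,d\mu=\int\dv Y\,d\mu$. We apply this to $s\xi$ and to $Y_0$. The Ricci identity gives
\[
\dv Y_0=\tr\big((\nabla\xi)^2\big)-(\dv\xi)^2+(n-1)|\xi|^2 .
\]
Hence $\int\cT[\zeta]\,d\mu$ is the $\mu$-integral of
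\begin{multline*}
-2\mathcal P[\zeta]+4\,d\xi(p,\xi)+\tr\big((\nabla\xi)^2\big)-(\dv\xi)^2+(n-1)|\xi|^2\\
-(n-1)\big(s\dv\xi+\langle\xi,\nabla s\rangle\big)-\tfrac12(n-1)^2\big(|\xi|^2+s^2\big).
\end{multline*}
Since $d\xi$ is antisymmetric, $|d\xi(p,\xi)|\le2|\nabla\xi|\,\mathcal P[\zeta]^{1/2}$. By Young's inequality, the last display is at most
\[
-\tfrac32\mathcal P[\zeta]-\tfrac12(\dv\xi)^2-\tfrac18(n-1)^2|\xi|^2+C\big(|d\zeta|^2+|\zeta|^2\big),
\]
with $C$ absolute. If $D\ge1$, this proves the lemma for small $c_0$.

If $D<1$, fix $o\in\Omega$ and let $z=-\nabla\langle x_a,o_a\rangle$. Then $|z|\le D$ and $\nabla z=\langle x_a,o_a\rangle\Id$, where $\langle x_a,o_a\rangle\ge1/2$. Apply the divergence identity to $Y=|\xi|^2z-\langle\xi,z\rangle\xi$. This gives
\[
\frac{n-1}2\int|\xi|^2d\mu\le D\int|\xi|\big(2\mathcal P[\zeta]^{1/2}+3|\nabla\xi|+|\dv\xi|\big)\,d\mu .
\]
By the Cauchy--Schwarz inequality and for small $c_0$,
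\[
\omega^2\int|\xi|^2d\mu\le\frac12\int\big(\mathcal P[\zeta]+(\dv\xi)^2+|\nabla\xi|^2\big)\,d\mu .
\]
The lemma follows.
\end{proof}

\subsection{From the integral inequality to a pointwise one}

Let $\kappa=16C_0$. A pair $(A,Y)$ of smooth maps from $\Ob$ to the symmetric matrices on $\mathbb V$ is \emph{admissible} if
\begin{equation}\label{adm}
A\ge\Id,\qquad A[e_0]\le\kappa\log(2e^4n^2),\qquad Y\ge tA-t^{4/3}\Id\quad\text{for all }t\ge0 .
\end{equation}
These conditions are convex and are preserved by $P_t$.

\begin{prop}\label{corrector}
Let $m\ge1$. There are an admissible pair $(A,Y)$, a function $0<\vartheta\le1$ on $\Omega$, and a function $E\ge0$ satisfying \eqref{Ebound} with $uE$ Lipschitz, such that
\begin{equation}\label{Mdef}
\mathcal M:=-LA+2\cG(A)+m\big(\vartheta^{-1}A^2+Y\big)+\cT+\vartheta\mathcal P+\omega^2\mathcal N\le E\,\Id .
\end{equation}
\end{prop}

\begin{proof}
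\emph{Step 1: the minimax.} For a density $h$ with $I(h)<\infty$, write $uh=g\cdot(g/u)$ with $g=u\sqrt h\in H^1_0(\Omega)$. Hardy's inequality gives
\begin{equation}\label{hardy}
\int u^{-1}h\,d\mu\le C_u\sqrt{1+I(h)} .
\end{equation}
Together with the Sobolev inequality, it also shows that the functions $uh$ are uniformly integrable when $I(h)$ is bounded. Set $\vartheta=Ru/(1+Ru)$, where $R=C_um\Lambda$ with $C_u$ from \eqref{hardy}. Then $u\mathcal M$ is smooth on $\Ob$ for every admissible pair.

Let $\mathcal X$ be the convex set of pairs $(h,T)$, where $h$ is a density with $I(h)<\infty$, and $T\ge0$ is a measurable matrix field with $\tr T\le h$. Give $\mathcal X$ the topology of weak $L^1$ convergence of $(uh,uT)$. Put
\[
\Phi_{A,Y}(h,T)=\int\tr(T\mathcal M)\,d\mu-C_4I(h).
\]
This is concave and upper semicontinuous in $(h,T)$. By the previous paragraph, its superlevel sets are compact. It is convex in $(A,Y)$, because $A^2$ and $\cG(A)$ are convex in the matrix order.

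We show in Step 2 that, for $C_4$ large, every $(h,T)\in\mathcal X$ has an admissible pair with $\Phi_{A,Y}(h,T)<C_4m\Lambda$. Granting this, we argue as in \cite{Fan}. By compactness there are finitely many admissible pairs whose functionals satisfy $\min_j\Phi_j<C_4m\Lambda$ on $\mathcal X$. By concavity and finite-dimensional separation, some convex combination of the $\Phi_j$ is at most $C_4m\Lambda$ on $\mathcal X$. The same combination $(A,Y)$ of the pairs then satisfies $\Phi_{A,Y}\le C_4m\Lambda$.

Let $E$ be the positive part of the largest eigenvalue of $\mathcal M$. Maximizing over $T$ gives \eqref{Ebound}.

\emph{Step 2: the pair for given $(h,T)$.} Take $\delta>0$ small and then $\tau>0$ small. Put $h_\tau=P_\tau h$, $T_\tau=P_\tau T$ and
\[
\Theta=\frac{T_\tau}{h_\tau}+n^{-2}e_0\otimes e_0+\delta\,\Id,\qquad B=\kappa\log\big(2e^4\Theta^{-1}\big).
\]
These are smooth on $\Ob$, and $\tr\Theta\le2$. By Jensen's inequality, $B[e_0]\le\kappa\log(2e^4\Theta^{-1}[e_0])\le\kappa\log(2e^4n^2)$. So $(B,B^4)$ is admissible. We choose $(A,Y)=(P_\tau B,P_\tau B^4)$.

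Write $\mathcal U=\cT+\vartheta\mathcal P+\omega^2\mathcal N$. By Lemma \ref{BE}, the inequality $A^2\le P_\tau B^2$ and the symmetry of $P_\tau$,
\begin{multline}\label{smoothed}
\int\tr(T\mathcal M)\,d\mu\le\int\tr\Big(T_\tau\big(-LB+2e^{C_u\tau}\cG(B)\big)\Big)\,d\mu\\
+\int\tr\Big(T_\tau\big(m\vartheta^{-1}B^2+mB^4+\mathcal U\big)\Big)\,d\mu+o(1)
\end{multline}
as $\tau\to0$. To justify the error term, note that $u\,\mathcal U$ is bounded, and $B$ is bounded in terms of $\delta$. Moreover $P_\tau(T/u)$ and $T_\tau/u$ both tend to $T/u$ in $L^1(\mu)$. For the latter this follows from uniform integrability, since $I(h_\tau)\le e^{C_u\tau}I(h)$.

At a given point, use an eigenbasis of $\Theta$, with eigenvalues $\theta_i$. Put
\[
\alpha_i=\log\frac{2e^4}{\theta_i}\ge4,\qquad b_{ij}=\frac{\log\theta_i-\log\theta_j}{\theta_i-\theta_j},\qquad \mathcal J=\sum_{i,j}\frac{|(\nabla\Theta)_{ij}|^2}{\max\{\theta_i,\theta_j\}},
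\]
with $b_{ij}=1/\theta_i$ if $\theta_i=\theta_j$. Then $(\nabla B)_{ij}=-\kappa b_{ij}(\nabla\Theta)_{ij}$. Let $N=T_\tau/h_\tau$. It differs from $\Theta$ by a constant matrix, and $0\le N\le\Theta$. After integrating by parts, the first integrand on the right of \eqref{smoothed} is at most
\begin{equation}\label{grad}
-\kappa h_\tau\sum_{i,j}b_{ij}\Big[1-e^{C_u\tau}b_{ij}\Big(\frac{\theta_i}{\alpha_j}+\frac{\theta_j}{\alpha_i}\Big)\Big]|(\nabla\Theta)_{ij}|^2+|\nabla h_\tau|\,|\tr(N\nabla B)| .
\end{equation}

Suppose $z=\log(\theta_i/\theta_j)\ge0$. Then $\alpha_j=\alpha_i+z$, and
\[
1+\frac z2\le b_{ij}\theta_i\le1+z,\qquad b_{ij}\theta_j\le\frac2{2+z}.
\]
With $e^{C_u\tau}$ replaced by $1$, the bracket in \eqref{grad} is therefore at least $1-\frac{2+z}{\alpha_i+z}\ge\frac2{4+z}$. Its product with $b_{ij}$ is at least $1/(2\theta_i)$. Since the eigenvalues lie in $[\delta,2]$, the first term of \eqref{grad} is at most $-\frac\kappa4h_\tau\mathcal J$ for small $\tau$.

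Next write $N=\Theta^{1/2}K\Theta^{1/2}$ with $0\le K\le\Id$. Since $\sqrt{\theta_i\theta_j}\,b_{ij}\le1$,
\[
|\tr(N\nabla B)|\le\kappa\sum_{i,j}|K_{ij}|\,|(\nabla\Theta)_{ij}|\le\kappa\sqrt{2\,\mathcal J\tr\Theta}\le2\kappa\sqrt{\mathcal J}.
\]
So the first integral on the right of \eqref{smoothed} is at most $-\frac\kappa8\int h_\tau\mathcal J\,d\mu+8\kappa I(h_\tau)$.

For the second integral, separate the eigenvalues above and below $n^{-6}$, and use $\dim\mathbb V\le Cn^2$. This gives $\tr(\Theta B^2)\le\tr(\Theta B^4)\le C\Lambda$. By \eqref{hardy} and the choice of $R$, the terms containing $B$ contribute at most $C(m\Lambda+I(h_\tau))$.

Finally, apply Lemma \ref{ibp} to each column of $\sqrt{h_\tau\Theta}$. Since $(\nabla\sqrt\Theta)_{ij}=(\nabla\Theta)_{ij}/(\sqrt{\theta_i}+\sqrt{\theta_j})$, we have $|\nabla\sqrt\Theta|^2\le\mathcal J$. Thus
\[
\int h_\tau\tr(\Theta\,\mathcal U)\,d\mu\le C_0\Big(2\int h_\tau\mathcal J\,d\mu+I(h_\tau)+2\Big).
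\]
Replacing $h_\tau\Theta$ by $T_\tau$ adds at most $\frac12+\delta\int h_\tau|\tr\mathcal U|\,d\mu$, because $\mathcal U[e_0]=-\frac12(n-1)^2$. By \eqref{hardy}, this is at most $1$ for small $\delta$, uniformly in $\tau\le1$.

Since $\kappa=16C_0$, the terms containing $\mathcal J$ cancel. We conclude that $\int\tr(T\mathcal M)\,d\mu\le C(I(h)+m\Lambda)$, as required.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{compsec}

We compute at pairs where every $r_a$ is positive. The final inequalities involve only functions that are continuous off the diagonal, so they extend to the other pairs. Put $c_a=r_a/r$ and $t_a=\tan r_a\le C$.

\subsection{The derivatives of $Q$}

In the $a$-th factor, let $e_x$ and $e_y$ be the unit tangents of the arc from $x_a$ to $y_a$ at its endpoints. Let $p=\nabla_av(x)$ and $q=\nabla_av(y)$, regarded as vectors in $\mathbb R^{n+1}$. Decompose them as $p=p_ee_x+p^\perp$ and $q=q_ee_y+q^\perp$. Set
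\[
w_a=q_e-p_e,\qquad \delta_a=q^\perp-p^\perp,\qquad Q_a=w_a+(n-1)t_a .
\]
Then $Q=\sum_ac_aQ_a$ and $\cL_0r_a=-Q_a$. The first derivatives of $r_a$ along the vectors $E_i\oplus E_i$ vanish.

The operator $\cL_0$ does not depend on the parallel frame, so we use a frame adapted to the factors which contains $e=(e_x,e_y)$. Let $H=(\Delta_au-\nabla^2u(e,e))/u$ at either endpoint, and let $[\,\cdot\,]$ denote the value at $y$ minus the value at $x$.

Bochner's formula gives, componentwise in $\mathbb R^{n+1}$,
\[
Lx_a=-nx_a-2p,\qquad Lp=(n-2)p+2\frac{\Delta_au}u\,x_a-\nabla_a(V+W).
\]
We apply $\cL_0$ to the identity $w_a\sin2r_a=\langle q-p,\,y_a-x_a\rangle$. Among the frame vectors, only $e$ moves the chord $y_a-x_a$ to first order, and it does so with velocity $e_y-e_x$. Its cross term is
\[
4\sin^2r_a\,\nabla^2v(e,e)^\oplus+2w_a\sin2r_a .
\]
We also have $|q-p|^2=|\delta_a|^2+w_a^2\cos2r_a+2(p_e^2+q_e^2)\sin^2r_a$. Combining these,
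\[
\cL_0(w_a\sin2r_a)=4\sin^2r_a\,H^\oplus-2|\delta_a|^2-2w_a^2\cos2r_a-\sin2r_a\,[\partial_e(V+W)] .
\]
The left side equals $\sin2r_a\,\cL_0w_a-2Q_aw_a\cos2r_a$. Since $\cL_0t_a=-(1+t_a^2)Q_a$, we obtain
\begin{equation}\label{LQa}
\begin{split}
\cL_0Q_a={}&2t_aH^\oplus-2(n-1)t_a^2w_a-(n-1)^2t_a(1+t_a^2)\\
&-\frac{2|\delta_a|^2}{\sin2r_a}-[\partial_e(V+W)] .
\end{split}
\end{equation}

Write $X\wedge X'=X\otimes X'-X'\otimes X$, and define
\[
Z_a=\frac{y_a\wedge x_a}{\sin2r_a},\qquad \zeta_a^\pm=\sqrt{c_at_a}\,(Z_a,\pm t_a)\in\mathbb V .
\]
Then $Z_ax_a=e_x$ and $Z_ay_a=e_y$. The vectors $\zeta_a^\pm$ are smooth off the diagonal, including where $r_a=0$, and $|\zeta_a^\pm|^2\le Cr$. The first line of \eqref{LQa}, multiplied by $c_a$, is exactly $\cT(x)[\zeta_a^-]+\cT(y)[\zeta_a^+]$.

From now on, an unlabelled sum runs over the $2\ell$ vectors $\zeta=\zeta_a^\pm$. The forms belonging to the $a$-th factor are evaluated at $x$ for $\zeta_a^-$ and at $y$ for $\zeta_a^+$. Let
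\[
\mathcal D=\sum_a\big((Q_a-c_aQ)^2+|\delta_a|^2\big).
\]
Applying $\cL_0$ to $rQ=\sum_ar_aQ_a$ gives
\[
\cL_0Q=\sum_ac_a\cL_0Q_a-\frac1r\sum_a(Q_a-c_aQ)^2 .
\]

The difference $\cL_1-\cL_0$ is $-4$ times the mixed derivative obtained by sliding $x$ and $y$ along $\gamma$. It annihilates the first two terms of \eqref{defQ}. Sliding preserves $c_a$ and $Z_a$, so on the last term of \eqref{defQ} and on $\zeta$ it acts as $\partial_r^2$. Since $V$ is convex, we conclude that
\begin{equation}\label{LQ}
\cL_jQ\le\sum\cT[\zeta]-\frac{\mathcal D}r+Cnr+|\nabla W|^\oplus .
\end{equation}

\subsection{The derivatives of $\zeta$}

Applying $\cL_0$ to $y_a\wedge x_a$ in the same way gives
\[
\cL_0Z_a=-(n-1)(1+t_a^2)Z_a-\frac2{\sin2r_a}\big(q^\perp\wedge x_a+y_a\wedge p^\perp\big).
\]
The last bracket can be written in two ways:
\[
\delta_a\wedge x_a+(y_a-x_a)\wedge p^\perp=\delta_a\wedge y_a+(y_a-x_a)\wedge q^\perp .
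\]
At fixed $Z_a$ we have $|\partial\zeta/\partial r_b|\le Cr^{-1/2}$ and $\partial_r=\sum_bc_b\,\partial/\partial r_b$. Therefore
\begin{equation}\label{Lzeta}
|\cL_0\zeta+Q\,\partial_r\zeta|\le C\Big(n\sqrt r+\sqrt{\mathcal D/r}+\mathcal P[\zeta]^{1/2}\Big).
\end{equation}
Direct differentiation gives
\begin{equation}\label{rzeta}
\partial_r\zeta=\frac{c_a}{\sin2r_a}\,\zeta+O(\sqrt r)\,e_0,\qquad \partial_r^2\zeta=O(r^{-2})\,\zeta+O(r^{-1/2})\,e_0 ,
\end{equation}
and $\frac1{2r}\le\frac{c_a}{\sin2r_a}\le\frac Cr$.

\subsection{Adding the corrector}

Apply Proposition \ref{corrector} in each factor, and let $E$ now be the sum of the $\ell$ error functions. Define
\[
\cA=\sum A[\zeta],\qquad \cA'=2\sum\langle A\zeta,\partial_r\zeta\rangle .
\]
By \eqref{adm}, we have $\langle A\zeta,e_0\rangle^2\le C\Lambda A[\zeta]$. Together with \eqref{rzeta}, this gives \eqref{Aprime} and
\begin{equation}\label{mirror}
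2\sum|\langle A\zeta,\partial_r^2\zeta\rangle|\le C\cA/r^2+C\Lambda r .
\end{equation}

Let $\zeta_i$ be the derivative of $\zeta$ along the $i$-th direction in the definition of $\cL_j$, and let $A_i$ be the corresponding derivative of $A$. Completing the square,
\begin{align*}
\cL_j\big(A[\zeta]\big)&=(LA)[\zeta]+\sum_i\big(4\langle A_i\zeta,\zeta_i\rangle+2A[\zeta_i]\big)+2\langle A\zeta,\cL_j\zeta\rangle\\
&\ge\big(LA-2\cG(A)\big)[\zeta]+2\langle A\zeta,\cL_j\zeta\rangle .
\end{align*}
By \eqref{Lzeta} and Young's inequality,
\[
2|\langle A\zeta,\cL_0\zeta+Q\partial_r\zeta\rangle|\le\frac m{2\vartheta}|A\zeta|^2+\frac{C\vartheta}m\Big(n^2r+\frac{\mathcal D}r+\mathcal P[\zeta]\Big).
\]

We combine these estimates with \eqref{LQ}, \eqref{mirror} and \eqref{Mdef}. For $m\ge C$, the terms containing $\mathcal D$ and $\mathcal P$ are absorbed. Moreover,
\[
\sum\mathcal N[\zeta]=2\sum_ac_at_a\ge2r,\qquad \frac{Cn^2r}m+Cnr\le\omega^2r+Cr .
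\]
We arrive at
\begin{align*}
\cL_j(Q-\cA)\le{}& Q\cA'-\omega^2r-\frac m2\sum|A\zeta|^2-m\sum Y[\zeta]\\
&+\frac{jC\cA}{r^2}+CD\Lambda+\big(CDE+|\nabla W|\big)^\oplus .
\end{align*}
Finally, $\cA^2\le Cr\sum|A\zeta|^2$. The last condition in \eqref{adm}, with $t=(\varrho+jCr^{-2})/m$, gives
\[
\Big(\varrho+\frac{jC}{r^2}\Big)\cA\le m\sum Y[\zeta]+Cm^{-1/3}\big(\varrho^{4/3}r+jr^{-5/3}\big).
\]
This proves \eqref{keyineq} and completes the proof. \qed

\end{document}
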